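\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thm}{Theorem \ref{th:main}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varpi}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\qs}{q_{\mathrm s}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Integrable modules and extremal weight modules]{Integrable modules over quantized affine algebras and extremal weight modules}
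\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a non-zero integrable module over a quantized affine algebra of any type, with $q$ not a root of unity, or over an affine Lie algebra. No finiteness condition is imposed. We prove that a non-zero submodule of $M$ embeds into $V(\La)\ot E(\mu,\p)\ot V(-\La')$. Here $\La$ and $\La'$ are dominant weights, and $E(\mu,\p)$ is a quotient of the level zero extremal weight module $V(\mu)$ attached to a prime ideal $\p$ of a ring of symmetric Laurent polynomials. The quadruples $(\La,\mu,\p,\La')$ classify the indecomposable injective integrable modules. We also obtain all the irreducible integrable modules.
\end{abstract}

\maketitle

\section{Introduction}

A quantized affine algebra $U'_q(\g)$ has three familiar families of integrable modules: highest weight modules, lowest weight modules and finite-dimensional modules. Solvable lattice models lead to modules outside these families. For example, the space of states of the XXZ model is described by $V(\La)\ot V(-\La')$ (\cite{DFJMN}). Every integrable module is a sum of quotients of such tensor products.

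The irreducible integrable modules with finite-dimensional weight spaces were classified by Chari and Chari--Pressley for affine Lie algebras (\cite{C,CP2}), and by Chari--Greenstein in the untwisted quantum case (\cite{CG1}). Chari--Pressley found further irreducible modules by tensoring highest weight modules with modules of level zero (\cite{CP1}). These were studied by Adamovi\'c, Li and Guo--Zhao (\cite{Ad,Li,GZ}); the last two papers classify irreducible modules under additional hypotheses on the action of the positive part. Quantum analogues are given in \cite{CG2}. For $\widehat{\mathfrak{sl}}_2$ at level one, a filtration of $V(\La)\ot V(-\La')$ by extremal weight modules is studied in \cite{FJKMMT}.

In this paper we treat arbitrary integrable modules. For a level zero weight $\mu=\sum m_i\vp_i$ with $m_i\ge0$, the extremal weight module $V(\mu)$ carries an action of the representation ring $R$ of $\prod_iGL_{m_i}$. To each prime ideal $\p$ of $R$ we attach a quotient $E(\mu,\p)$ of $V(\mu)$. The maximal ideals give the finite-dimensional irreducible modules. For dominant weights $\La,\La'$, we call
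$$Z(\La,\mu,\p,\La')=V(\La)\ot E(\mu,\p)\ot V(-\La')$$
an \emph{elementary module}. The ground field has characteristic zero, and $q$ is either $1$ or not a root of unity.

\begin{thm}
Let $\g$ be of arbitrary affine type.
\begin{enumerate}
\item[(i)] Every non-zero integrable $U'_q(\g)$-module has a non-zero submodule which embeds into an elementary module.
\item[(ii)] Two non-zero submodules of an elementary module have a non-zero intersection.
\item[(iii)] If two elementary modules have isomorphic non-zero submodules, their parameters $(\La,\mu,\p,\La')$ coincide.
\end{enumerate}
\end{thm}

Thus the quadruples play the role of the associated primes of commutative algebra. As in the theorem of Matlis (\cite{Ma}), they classify the indecomposable injective objects (Corollary \ref{cor:inj}). Moreover, the irreducible integrable $U'_q(\g)$-modules are exactly the modules $V(\La)\ot E$ and $E\ot V(-\La)$ with $E$ finite-dimensional and irreducible. We obtain the corresponding list for $U_q(\g)$ as well (Theorem \ref{th:irr}).

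The proof rests on Kashiwara's study of the modules $U_q(\g)(u_\la\ot u_\mu)$ in \cite{K05}. In \S\ref{sec:ext} we show that every non-zero submodule of an elementary module contains a tensor product of three extremal vectors. In \S\ref{sec:sub} we show that the quotient by such a vector is built from tensor products with smaller levels or with smaller $\mu$. Noetherian induction then gives the theorem in \S\ref{sec:int}.

\section{Review on global bases and extremal weight modules}

\subsection{Notation}
We follow \cite{K05}. Thus $K=\Q(\qs)$, $\A=\Q[\qs^{\pm1}]$, $W$ is the affine Weyl group, and $\cl\colon P\to P_\cl$ is the projection modulo $\delta$. We write $U,U^\pm,U_i$ for $U_q(\g),U^\pm_q(\g),U_q(\g)_i$. The coproduct is
$$e_i\mapsto e_i\ot t_i^{-1}+1\ot e_i,\qquad f_i\mapsto f_i\ot1+t_i\ot f_i.$$
The letters $\La,\La'$ denote dominant weights, and $J(\La)=\{i\in I\,;\lan h_i,\La\ran=0\}$. For $\la$ of level zero, $|\la|$ is the Euclidean norm of $\cl(\la)$. We fix a linear form $\hgt$ with $\hgt(\alpha_i)=1$ for all $i$. We write $S_w$ for the normalized action of $W$ on extremal vectors.

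The automorphism exchanging $e_i$ and $f_i$ turns $V(\la)$ into $V(-\la)$ and reverses tensor products. Applying it to a statement gives the \emph{opposite} statement.

Let $\ell_0$ be the largest length of an element of a proper standard parabolic subgroup of $W$. A reduced word of length greater than $\ell_0$ contains every letter. Hence:
\begin{equation}\label{eq:word}
\parbox{0.85\textwidth}{a reduced word of length $n(\ell_0+1)$ contains every word of length $n$ as a subword.}
\end{equation}
We also use:
\begin{equation}\label{eq:red}
\parbox{0.85\textwidth}{if $\lan h_{i_t},s_{i_{t-1}}\cdots s_{i_1}\la\ran>0$ for all $t$, then $(i_1,i_2,\ldots)$ is reduced.}
\end{equation}
Indeed, the roots $s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$ pair positively with $\la$, so no two of them are opposite.

For a non-zero weight vector $v$, let $e_i^\mx v$ be the last non-zero vector among the $e_i^{(n)}v$. We call this $n$ the \emph{$e_i$-order} of $v$. We define $f_i^\mx$ similarly, and call these operations \emph{maximal operators}. Up to a power of $\qs$, which we suppress, $e_i^\mx(v\ot v')=e_i^\mx v\ot e_i^\mx v'$, and likewise for $f_i$. In crystals, the first factor of $\te_i^\mx(b\ot b')$ is $\te_i^\mx b$, and the second factor of $\tf_i^\mx(b\ot b')$ is $\tf_i^\mx b'$. If every letter occurs infinitely often in a sequence, the successive operators $\te_i^\mx$ bring any element of $B(\La)$ to $u_\La$.

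\subsection{Global bases}
A subspace $N$ of a module with a global basis is \emph{based} if it is spanned by the $G(b)$ with $b$ in a subset $B(N)$ of the crystal. For $\zeta\in P$ and $u=S_wu_\zeta\in V(\zeta)$, the subspaces $U^\pm u$ are based, and we put $B^\pm(u)=B(U^\pm u)$. We use the following results and their opposites.

\begin{enumerate}
\item[(G1)] (\cite[\S3]{K93}) Let $N$ be a based $U^-$-submodule of an integrable module. Then $B(N)\cup\{0\}$ is stable under the $\tf_j$. The modules $U_iN$ and $UN$ are based, and their crystals are generated from $B(N)$ by $\te_i$ and by all the $\te_j$, respectively.

\item[(G2)] (\cite[\S2.7]{K05}) If $M$ has a global basis, so have $V(\La)\ot M$ and $M\ot V(-\La')$, with $G(u_\La\ot b)=u_\La\ot G(b)$ and $G(b\ot u_{-\La'})=G(b)\ot u_{-\La'}$. Based submodules of $M$ give based submodules.

\item[(G3)] (\cite[Lemma 2.6]{K05}) An $i$-string meets $B^-(u)$ in the empty set, in the whole string, or in its lowest element. If $\lan h_i,\wt u\ran\ge0$, then $U^-u=U_iU^-S_{s_i}u$.

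\item[(G4)] (\cite[Lemma 2.5]{K05}) The map $Ua_{\La+\zeta}\to V(\La)\ot V(\zeta)$ given by $a_{\La+\zeta}\mapsto u_\La\ot u_\zeta$ is compatible with global bases. On crystals it is induced by
$$b\ot t_{\La+\zeta}\ot b_2\longmapsto \pi\ot(b_1\ot t_\zeta\ot b_2),$$
where $b\mapsto\pi\ot b_1\ot t_{-\La}$ is the embedding $B(\infty)\to B(\La)\ot B(\infty)\ot T_{-\La}$. The set $B^-(u_\zeta)$ consists of the elements of $B(\zeta)$ with $b_2=u_{-\infty}$.

\item[(G5)] (\cite[Corollary 3.2]{K05}) Assume $\lan h_i,\wt u\ran\le0$ for $i\in J(\La)$. Then $u_\La\ot\eta\in B(U(u_\La\ot u))$ if and only if $\eta\in B^+(u)$.

\item[(G6)] (\cite[Theorem 3.3]{K05}) There is a homomorphism $U(u_\La\ot u_\zeta)\to V(\La+\zeta)$ with $u_\La\ot u_\zeta\mapsto u_{\La+\zeta}$.

\item[(G7)] If $\zeta$ has positive level, then $S_wu_\zeta\in U^-u_\zeta$ for all but finitely many $w$. This follows from \cite[Proposition 2.8]{K05} and \eqref{eq:word}.
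\end{enumerate}

The two bracketings of $V(\La)\ot M\ot V(-\La')$ give the same global basis. Indeed, the lattices agree, and the two bar involutions agree on the generating subspace $u_\La\ot M\ot u_{-\La'}$.

We need (G1) over $\A$ for submodules of based quotients of $V(\La)\ot V(-\La')$: the $\A$-form of $UN$ is generated by that of $N$ under divided powers. Such quotients are unions of finite-dimensional based $U_i$-modules. If $\varphi_i(b)=0$, then $e_i^{(n)}G(b)-G(\te_i^nb)$ is an $\A$-combination of basis vectors on longer $i$-strings. Descending induction on the length gives the assertion for $U_iN$, and iteration gives it for $UN$.

\subsection{Level zero}\label{ss:zero}
From now on $\mu=\sum_{i\in I_0}m_i\vp_i$ with $m_i\ge0$. Put $\widetilde V(\mu)=\bigotimes_iV(\vp_i)^{\ot m_i}$, for any ordering of $I_0$. Let $z_{i,1},\ldots,z_{i,m_i}$ be the $U_q'(\g)$-automorphisms of the factors $V(\vp_i)$ defined in \cite{K02}. Their weights are positive multiples of $\delta$, and $\widetilde V(\mu)$ is free of finite rank over $K[z_{i,\nu}^{\pm1}]$. Its classical weights lie in the convex hull of $W_\cl\mu$. The extremal elements of its crystal have classical weights in $W_\cl\mu$ (\cite{AK,K02}).

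Let $R$ be the ring of Laurent polynomials symmetric in $z_{i,1},\ldots,z_{i,m_i}$ for each $i$. Let $R^+$ and $R^-$ be its subrings of polynomials in the $z_{i,\nu}$ and in the $z_{i,\nu}^{-1}$. The following is due to Beck--Nakajima (\cite[\S\S4--5]{BN}, see also \cite{N}).

\begin{enumerate}
\item[(G8)] The map $\Phi\colon V(\mu)\to\widetilde V(\mu)$ sending $u_\mu$ to $\bigotimes u_{\vp_i}^{\ot m_i}$ is injective and preserves crystal lattices. Its reduction $\bar\Phi$ at $\qs=0$ is injective. The image of $\Phi$ is stable under $R$, and the resulting action on $V(\mu)$ does not depend on the ordering. The part of classical weight $\mu$ is $Ru_\mu$, and its global basis consists of the $su_\mu$ with $s$ a product of Laurent Schur polynomials. Finally, $R^\pm u_\mu\subset U^\pm u_\mu$.
\end{enumerate}

Fix a translation $\tau\in W$ with $\tau\vp_i\in\vp_i-\Q_{>0}\delta$ for all $i\in I_0$. Then $S_\tau u_\mu=z^{-1}u_\mu$, where $z\in R^+$ is a monomial involving every variable. Hence $R=R^+[z^{-1}]=R^-[z]$.

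Fix a reduced expression $\tau=s_{i_\ell}\cdots s_{i_1}$ and continue $(i_t)$ periodically. This infinite word is reduced, and $\lan h_{i_t},s_{i_{t-1}}\cdots s_{i_1}\mu\ran\ge0$ for all $t$. Put
$$\mathsf F=f_{i_\ell}^\mx\cdots f_{i_1}^\mx,\qquad \mathsf E=e_{i_1}^\mx\cdots e_{i_\ell}^\mx .$$
Then $\mathsf Fu_\mu=z^{-1}u_\mu$ and $\mathsf Eu_\mu=zu_\mu$. Given $\La$ and $\La'$, we set
\begin{equation}\label{eq:vm}
v_m=S_{\tau^m}u_\La\ot z^{-m}u_\mu\ot u_{-\La'}\in V(\La)\ot V(\mu)\ot V(-\La').
\end{equation}
Thus $v_{m+1}=\mathsf Fv_m$ for $m\ge0$.

\subsection{Change of scalars}
Let $S$ be a commutative $\A$-algebra in which all $[n]_i$ with $n>0$ are invertible. An \emph{integrable module over $S$} is a weight module over Lusztig's form $S\ot_\A\widetilde U_q(\g)_\A$ on which the $e_i$ and $f_i$ are locally nilpotent. A module $M$ with a global basis gives $M_S=S\ot_\A M_\A$. By (G8), the ring $R_S$ of symmetric Laurent polynomials over $S$ acts on $V(\mu)_S$. This action is finitely generated, and the part of classical weight $\mu$ is free on $u_\mu$.

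The weights of a module may be taken in $P_\cl$ or in $P$. We call these the \emph{ungraded} and the \emph{graded} case; they correspond to $U'_q(\g)$ and $U_q(\g)$. In the graded case, ideals and elements of $R_S$ are understood to be homogeneous.

\begin{lemma}\label{lem:univ}
Let $v$ be a vector of weight $\la$ in an integrable module $M$ over $S$.
\begin{enumerate}
\item[(i)] Suppose $\la=\La-\La'$ and $e_i^{\lan h_i,\La'\ran+1}v=f_i^{\lan h_i,\La\ran+1}v=0$ for all $i$. Then there is a homomorphism $(V(\La)\ot V(-\La'))_S\to M$ with $u_\La\ot u_{-\La'}\mapsto v$.
\item[(ii)] If $v$ is extremal, there is a homomorphism $V(\la)_S\to M$ with $u_\la\mapsto v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \cite[\S23.3]{L} by base change.

For (ii) we must show that $G(b)v=0$ when $b^*$ is not extremal. Over $K$, this is deduced in \cite[\S8.2]{K94} from two identities for an $i$-extremal vector $v$. They are $G(b)v=0$ if $b^*$ is not $i$-extremal, and $G(b)v=G(S_i^*b)S_{s_i}v$ otherwise. By (i), every $i$-extremal vector over $S$ is the image of an $i$-extremal vector $u_\La\ot u_{-\La'}$. The identities hold for the latter vector over $K$, hence over $\A$, hence over $S$.
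\end{proof}

Our ground field is a field $k$ of characteristic zero in which $\qs$ takes a value $\epsilon\ne0$. We assume that $\epsilon=1$ or that $\epsilon$ is not a root of unity. The case $\epsilon=1$ is that of the Lie algebra. Over any such field, $V(\La)$ is irreducible (\cite[Chapter 10]{Kac}, \cite{T}).

\subsection{Elementary modules}
Let $\cO$ be the localization of $k[\qs]$ at $\qs=\epsilon$, and let $S$ be $k$ or $\cO$. Let $\p$ be a prime ideal of $R_S$, and let $F$ be the fraction field of $R_S/\p$. The ungraded module $F\ot_{R_S}V(\mu)_S$ is finite-dimensional over $F$, and it is generated by its one-dimensional weight space of weight $\mu$. So it has a unique irreducible quotient $\bar E$. We define
\begin{gather*}
E(\mu,\p)=\operatorname{Im}\bigl(V(\mu)_S\to\bar E\bigr),\\
Z(\La,\mu,\p,\La')=V(\La)_S\ot E(\mu,\p)\ot V(-\La')_S.
\end{gather*}
The kernel of $V(\mu)_S\to\bar E$ is the largest submodule whose part of classical weight $\mu$ lies in $\p u_\mu$. In particular it is graded if $\p$ is homogeneous.

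Both modules are torsion-free over $R_S/\p$. The part of $E(\mu,\p)$ of classical weight $\mu$ is $(R_S/\p)u_\mu$. The kernel of $V(\mu)_S/\p V(\mu)_S\to E(\mu,\p)$ has no classical weight in $W_\cl\mu$, so its weights have norm less than $|\mu|$.

\section{Extremal vectors in tensor products}\label{sec:ext}

\subsection{Modules of level zero}
Put $\vp=\sum_{i\in I_0}\vp_i$. We call $j\in I$ \emph{ascending} for $x\in W$ if $\lan h_j,x\vp\ran<0$. This depends only on the image of $x$ in $W_\cl$, and it implies $\lan h_j,x\vp_i\ran\le0$ for all $i$.

Let $H$ be a finite-dimensional vector space graded by classical weights of level zero. Assume that it has operators $e_j,f_j$ such that, for each $j$ separately, $H$ is a direct sum of $j$-strings. One example is $\bar E$. Another is the span of the crystal of $\widetilde V(\mu)$, with the operators $\te_j,\tf_j$ and with scalars extended to $\Q(z_{i,\nu})$. An \emph{ascending step} replaces a pair $(v,x)$ by $(e_j^\mx v,s_jx)$, where $j$ is ascending for $x$.

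The counting argument in the next proof is modelled on \cite[\S1]{AK}.

\begin{lemma}\label{lem:asc}
Let $v\in H$ be a non-zero weight vector and let $x\in W$.
\begin{enumerate}
\item[(i)] By ascending steps, the image of $x$ in $W_\cl$ can be made arbitrary.
\item[(ii)] By ascending steps, we can reach a pair in which $x$ is a translation and $v$ is an extremal vector of $I_0$-dominant weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\colon W_\cl\to\Z$ satisfy $d(s_jy)\ge d(y)$ whenever $j$ is ascending for $y$. Then $\sum_yd(y)\lan h_j,y\vp\ran\ge0$ for every $j$. The sum of these numbers with coefficients $a_j^\vee$ vanishes, since $\vp$ has level zero. Hence each of them vanishes, and $d$ is constant. Taking for $d$ the characteristic function of the reachable set gives (i).

A step never decreases $|\wt v|$, and it preserves $|\wt v|$ only if $e_jv=0$ or $f_jv=0$. So we may assume that no further step changes the norm. Each step then reflects $\wt v$ if $\lan h_j,\wt v\ran<0$, and fixes it otherwise. Move $x$ to the longest element $w_0$ of $W_\cl$, and then to $1$ along a reduced word for $w_0$. The weight $\nu$ of $v$ is now $I_0$-dominant.

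For $y\in W_\cl$, let $H_y$ be the span of the vectors $v'$ in the pairs $(v',x')$ reachable from here with $x'$ lying over $y$. It has weight $y\nu$. If $j$ is ascending for $y$, then $f_jH_y=0$, and $e_j^{-\lan h_j,y\nu\ran}$ maps $H_y$ injectively to $H_{s_jy}$. By the first paragraph with $d(y)=\dim H_y$, these maps are bijective. Hence $e_jH_{s_jy}=0$, and the family $\{H_y\}$ is stable under the reflections in both directions. Therefore $v$ is extremal.
\end{proof}

\begin{corollary}\label{cor:span}
We have $RU^+u_\mu=RU^-u_\mu=V(\mu)$, also after change of scalars.
\end{corollary}

\begin{proof}
Translations multiply $u_\mu$ by units of $R$. So Lemma \ref{lem:asc} (i) shows that $RU^+u_\mu=\sum_{x\in W}RU^+S_xu_\mu$. For each $j$, every summand lies in a $U_j$-stable summand. Hence the sum is a submodule. The other equality is proved in the same way.
\end{proof}

\subsection{Tensor products}
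In the next two lemmas we work over $F$. Let $(j_t)_{t\ge1}$ be the periodic word obtained from a reduced expression $\sigma=s_{j_1}\cdots s_{j_\ell}$ of a translation $\sigma\neq1$. For a non-zero weight vector $y$, put $y_0=y$ and $y_t=e_{j_t}^\mx y_{t-1}$. Let $M=H\ot V(-\La')$, where $H$ is a finite-dimensional integrable module.

\begin{lemma}\label{lem:low}
For every non-zero weight vector $y\in M$ and every $j\in I$, there is $t$ such that $j_t=j$ and $f_jy_{t-1}=0$.
\end{lemma}

\begin{proof}
Replace $H$ by its affinization $\bigoplus_{\la\in P}H_{\cl(\la)}$, and lift $y$ to a weight vector. Then $y_t$ has a weight $\la_t\in P$. Let $\varphi_t$ be the $f_{j_t}$-order of $y_{t-1}$, so that $\la_t=s_{j_t}\la_{t-1}+\varphi_t\alpha_{j_t}$. With $\beta_t=s_{j_1}\cdots s_{j_{t-1}}\alpha_{j_t}$, we obtain
\begin{equation}\label{eq:growth}
\sigma^m\la_{m\ell}=\la_0-\sum_{t\le m\ell}\varphi_t\beta_t .
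\end{equation}
The $\beta_t$ are distinct positive roots, and $\beta_{t+\ell}=\sigma\beta_t\in\beta_t+\Z\delta$. Hence $\hgt\beta_{t+n\ell}\ge n$. If the lemma were false, the height of \eqref{eq:growth} would be at most $\hgt\la_0-m(m-1)/2$.

On the other hand, $y_t\in U^+y$. So $\la_{m\ell}=\eta+\nu$, where $\nu$ is a weight of $V(-\La')$, and $\eta$ is a level zero weight whose norm is bounded and whose height is bounded below, uniformly in $m$. Then $\hgt(\sigma^m\nu)\ge\hgt(-\La')$, and $\hgt(\sigma^m\eta)\ge-C(m+1)$ for a constant $C$. This is a contradiction for large $m$.
\end{proof}

\begin{lemma}\label{lem:top}
For every non-zero weight vector $y\in V(\La)\ot M$, we have $y_t\in u_\La\ot M$ for $t\gg0$.
\end{lemma}

\begin{proof}
Grade $V(\La)$ by the depth $\hgt(\La-\wt)$. Let $d$ be the largest depth occurring in $y_t$. Let $D$ be the smallest subspace such that the depth $d$ part of $y_t$ lies in $D\ot M$. On this part, $e_j$ acts through $1\ot e_j$, up to terms of smaller depth. So $d$ does not increase with $t$, and $D$ does not increase while $d$ is constant. After discarding some periods, we may assume that both are constant.

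Suppose $d>0$. Since $V(\La)$ is irreducible, there are $j\in I$ and a linear form $\phi$, supported on one weight space of depth $d-1$, such that $\phi(e_jD)\ne0$. By the minimality of $D$, every $m_t=(\phi e_j\ot1)y_t$ is non-zero. It follows that $m_{t-1}$ and $y_{t-1}$ have the same $e_{j_t}$-order, and that $m_t=e_{j_t}^\mx m_{t-1}$.

By Lemma \ref{lem:low}, choose $t$ such that $j_t=j$ and $m=m_{t-1}$ is killed by $f_j$. Its $e_j$-order is $n=-\lan h_j,\wt m\ran$. Put $m'=(\phi\ot1)y_{t-1}$. Then
$$0=(\phi\ot1)e_j^{n+1}y_{t-1}=\gamma\,e_j^nm+e_j^{n+1}m',$$
where $\gamma$ is $[n+1]_j$ times a power of $\qs$. The first term is a non-zero vector in an irreducible $U_j$-module of dimension $n+1$. Since $\lan h_j,\wt m'\ran=-n-2$, the second term lies in a sum of irreducible $U_j$-modules of dimension at least $n+3$. This is impossible.
\end{proof}

We call a vector of an elementary module \emph{pure} if it has the form $S_xu_\La\ot fS_yu_\mu\ot S_{x'}u_{-\La'}$ with $f\in R_S\setminus\p$. Maximal operators preserve purity.

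\begin{prop}\label{prop:pure}
Every non-zero weight vector of $Z(\La,\mu,\p,\La')$ can be transformed by maximal operators into $fv_m$, for some $m\ge0$ and $f\in R_S\setminus\p$.
\end{prop}

\begin{proof}
We compute in $V(\La)_F\ot\bar E\ot V(-\La')_F$. By Lemma \ref{lem:top}, a power of $\mathsf E$ gives a vector $u_\La\ot y'$. By the opposite lemma applied to $y'$, a power of $\mathsf F$ then gives $S_xu_\La\ot y''\ot u_{-\La'}$ with $y''\in\bar E$.

By Lemma \ref{lem:asc}, further maximal operators make the middle factor extremal, while the outer factors stay extremal. An extremal vector of weight $\nu$ generates $\bar E$. So $|\mu|\le|\nu|$ by Lemma \ref{lem:univ} (ii), and hence $\nu\in W_\cl\mu$. Thus our vector is pure.

Any pure vector is now treated in three steps. The operators $e_i^\mx$ along a reduced word for $w_0$ make the middle factor a multiple of $u_\mu$. Any large power of $\mathsf E$ then makes the first factor $u_\La$. Finally $\mathsf F^m$ gives $fv_m$, for any large $m$.
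\end{proof}

\section{Submodules generated by extremal tensors}\label{sec:sub}

In this section the modules are graded and defined over $K$.

\subsection{An intersection property}
We call $u'=S_xu_\zeta\in V(\zeta)$ \emph{$p$-deep} if, for every $y\in W$ of length at most $p$, the vector $S_yu'$ lies in $U^-u_\zeta$ and has weight different from $\zeta$.

For any $p$, such vectors exist when $\zeta$ has positive level, by (G7). When $\zeta=\mu\ne0$, the vector $z^{-a}u_\mu$ is $p$-deep for $a\gg0$. Indeed, $U^-u_\mu$ is stable under $R^-$, and $V(\mu)=\bigcup_az^aU^-u_\mu$ by Corollary \ref{cor:span}.

\begin{prop}\label{prop:int}
Let $\zeta\in P$ and let $\La'$ have positive level. Let $(j_1,\ldots,j_n)$ be a reduced word, put $w_t=s_{j_t}\cdots s_{j_1}$, and assume $\lan h_{j_t},w_{t-1}\zeta\ran\ge0$ for all $t$. Set
$$v=S_{w_n}u_\La\ot S_{w_n}u_\zeta\ot u_{-\La'},\qquad Y=U(u_\La\ot u_\zeta).$$
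\begin{enumerate}
\item[(i)] $Uv$ is based, and its $\A$-form is generated by $v$.
\item[(ii)] If $u'$ is $p$-deep with $p=n(\ell_0+1)+\ell_0$, then
$$\bigl(Y\ot V(-\La')\bigr)\cap\bigl(V(\La)\ot U(u'\ot u_{-\La'})\bigr)\subset Uv.$$
\end{enumerate}
\end{prop}

\begin{proof}
Put $y_t=S_{w_t}u_\La\ot S_{w_t}u_\zeta$ and $D_t=U^-y_t$. Then $e_{j_t}y_{t-1}=0$ and $y_t=f_{j_t}^\mx y_{t-1}$. Let $a_t$ be the $f_{j_t}$-order of $y_{t-1}$. By (G4), the map $U^-\to D_0$ is compatible with global bases, and
\begin{equation}\label{eq:rich}
B(D_0)=B(Y)\cap\bigl(B(\La)\ot B^-(u_\zeta)\bigr).
\end{equation}
Moreover, $u_\La\ot u_\zeta$ is the only element of $B(D_0)$ killed by all the $\te_i$, because $\varepsilon_i(b\ot t_{\La+\zeta}\ot u_{-\infty})\ge\varepsilon_i(b)$.

(i) Modulo the based subspace $U^-f_i^{a+1}$ of $U^-$, the product $G(b)f_i^{(a)}$ equals $G(\tf_i^{*a}b)$ if $\varepsilon_i^*(b)=0$, and vanishes otherwise. By induction on $t$, the sum
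$$\sum_{c\ge a}U^-f_{j_t}^{(c_t)}\cdots f_{j_1}^{(c_1)}$$
is therefore based, also over $\A$. Here $c=(c_1,\ldots,c_t)$ and $a=(a_1,\ldots,a_t)$ are compared lexicographically. The terms with $c>a$ kill $y_0$. Hence $D_t$ is based, and its $\A$-form is generated by $y_t$. Now (i) follows from (G1) applied to $D_n\ot u_{-\La'}$.

(ii) Since $D_{t-1}=U_{j_t}D_t$, (G1) also gives
\begin{equation}\label{eq:land}
b\in B(D_{t-1})\ \text{ and }\ \varphi_{j_t}(b)=0\quad\Longrightarrow\quad b\in B(D_t).
\end{equation}
The intersection in (ii) is a based submodule. Each component of its crystal contains an element $\pi\ot\eta\ot u_{-\La'}$, and then $\pi\ot\eta\in B(Y)$. It suffices to prove that $\pi\ot\eta\in B(D_n)$.

Apply to $u'$ an element of the parabolic subgroup of $J(\La')$ so as to get a vector $u^*$ of $J(\La')$-dominant weight. This does not change $U(u'\ot u_{-\La'})$. By the opposite of (G5), we have $\eta\in B^-(u^*)$.

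Now apply operators $\te_i$ to $\pi\ot\eta$, one at a time, as long as possible. If a step takes the second factor out of $B^-(u^*)$, call it a \emph{jump} and replace $u^*$ by $S_{s_i}u^*$. Write $\pi_1\ot\eta_1$ for the element just before a jump. By (G3), we have $\varphi_i(\eta_1)=0$, $\lan h_i,\wt u^*\ran<0$ and $\te_i\eta_1\in B^-(S_{s_i}u^*)$. Since $\te_i$ acts on the second factor, $\varphi_i(\pi_1)<\varepsilon_i(\eta_1)$. Hence $\varphi_i(\pi_1\ot\eta_1)=0$.

Stop as soon as $n(\ell_0+1)$ jumps have occurred. Throughout the process $B^-(u^*)\subset B^-(u_\zeta)\setminus\{u_\zeta\}$, because $u'$ is $p$-deep. By \eqref{eq:rich}, the path stays in $B(D_0)$ and avoids $u_\La\ot u_\zeta$. So it can always be continued. Since the weights of $D_0$ are bounded above, the required number of jumps does occur.

The letters of the jumps form a reduced word, by \eqref{eq:red} with the signs reversed. By \eqref{eq:word}, the reverse of this word contains $(j_1,\ldots,j_n)$ as a subword. Follow the path backwards, starting in $B(D_0)$. Each $B(D_t)\cup\{0\}$ is stable under the $\tf_i$. At the jumps of the chosen subword, \eqref{eq:land} takes us successively into $B(D_1),\ldots,B(D_n)$.
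\end{proof}

\subsection{Decreasing the level zero weight}

\begin{prop}\label{prop:mu}
Let $\La$ have positive level, let $\mu\ne0$ and let $x\in W$. Then $(V(\La)\ot V(\mu))/U(u_\La\ot S_xu_\mu)$ embeds into a direct sum of modules $V(\xi)\ot\widetilde V(\mu-\vp_i)$, where $m_i>0$ and $\xi$ is dominant of the same level as $\La$.
\end{prop}

\begin{proof}
Multiplying $x$ on the left by the parabolic subgroup of $J(\La)$ does not change $Y=U(u_\La\ot S_xu_\mu)$. So we may assume that every $j\in J(\La)$ is ascending for $x$. For $m_i>0$ put
$$Q_i=(V(\La)\ot V(\vp_i))/U(u_\La\ot S_xu_{\vp_i}).$$
By Corollary \ref{cor:span}, $U^+S_xu_{\vp_i}$ contains all weight vectors of sufficiently large height. Hence $U^+$ acts nilpotently on each generator $u_\La\ot v$ of $Q_i$. So $Q_i$ is a direct sum of modules $V(\xi)$.

Let $\Phi_i\colon V(\mu)\to V(\vp_i)\ot\widetilde V(\mu-\vp_i)$ be the map $\Phi$ for an ordering which begins with $i$. These maps induce
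$$(V(\La)\ot V(\mu))/Y\longrightarrow\bigoplus_iQ_i\ot\widetilde V(\mu-\vp_i).$$
This map preserves crystal lattices, so it is enough to prove that it is injective at $\qs=0$.

Suppose that the kernel at $\qs=0$ contains a non-zero weight vector. On a linear combination of crystal elements, $\te_j^\mx$ discards some terms and applies $\te_j^\mx$ to each of the others. Hence the kernel contains a non-zero weight vector of the form $u_\La\ot y$. By (G5), the pair $(y,x)$ has the following properties.
\begin{enumerate}
\item[(a)] No term of $y$ lies in $B^+(S_xu_\mu)$.
\item[(b)] For each $i$, every term of $\bar\Phi_i(y)$ has its first factor in $B^+(S_xu_{\vp_i})$.
\end{enumerate}
Ascending steps preserve both properties. Indeed, let $j$ be ascending for $x$, and let $\zeta$ be $\mu$ or $\vp_i$. Then $B^+(S_xu_\zeta)$ is a union of $j$-strings, and the highest elements of these strings lie in its subset $B^+(S_{s_jx}u_\zeta)$.

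Apply Lemma \ref{lem:asc} (ii) to $\bar\Phi(y)$. Since $\bar\Phi$ is injective, we may assume that $x$ is a translation and that $y$ has classical weight $\mu$. By (G8), $y$ is the class of $sS_xu_\mu$, for a non-zero $s\in R$ with rational coefficients. By (b), no negative power of $z_{i,1}$ occurs in $s$. By symmetry $s\in R^+$. Hence $sS_xu_\mu\in U^+S_xu_\mu$, which contradicts (a).
\end{proof}

\subsection{Decreasing the levels}

\begin{lemma}\label{lem:one}
Let $\La$ and $\La'$ have level one, and let $u=S_xu_\La$. Then $(V(\La)\ot V(-\La'))/U(u\ot u_{-\La'})$ has finitely many classical weights.
\end{lemma}

\begin{proof}
The operators $\tf_i^\mx$ do not decrease the norm of a level zero weight. They bring any element of the crystal of the quotient to an element $\pi\ot u_{-\La'}$ with $\pi\notin B^-(u)$. So it suffices to show that $V(\La)/U^-u$ has finitely many classical weights. Ranks do not increase under specialization. We may therefore work with the module $L$ of highest weight $\La$ over the complex Lie algebra $\g$.

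\smallskip
\noindent Case 1) $\g$ is simply laced or twisted.

By \cite[Lemma 12.6, Proposition 12.13]{Kac}, each weight of $L$ has the form $w\La-n\delta$, and its weight space is obtained from $S_wu_\La$ by the negative part of the Heisenberg subalgebra. The assertion follows from (G7).

\smallskip
\noindent Case 2) $\g$ is untwisted.

Put $\mathfrak m=t^{-1}\C[t^{-1}]$ and $L_0=U(\g_0)u_\La$. Let $L'$ be the $\g_0[t^{-1}]$-submodule generated by the extremal vectors whose $\g_0$-weight has norm at least $r$. For large $r$ we have $L'\subset U^-u$ by (G7). Let $\theta$ be the highest root of $\g_0$. The corresponding $\widehat{\mathfrak{sl}}_2$ acts with level one. By Case 1 for this subalgebra,
$$(a\ot\mathfrak m)^nu_\La\subset L'$$
for some $n$, where $a$ is a root vector of weight $-\theta$. The Borel subgroup of the group of $\g_0$ preserves $\C u_\La$ and $L'$. So the same inclusion holds for every $a$ in the Borel orbit of this root vector. This orbit contains a basis of $\g_0$.

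Filter $L/L'=U(\g_0\ot\mathfrak m)L_0/L'$ by the Poincar\'e--Birkhoff--Witt degree. In the associated graded module, $\operatorname{Sym}^{n\dim\g_0}(\g_0\ot\mathfrak m)$ kills $u_\La$. By $\g_0$-invariance it kills $L_0$. Hence the filtration is finite, and $L/L'$ has finitely many $\g_0$-weights.
\end{proof}

\begin{prop}\label{prop:level}
Let $\La$ and $\La'$ have positive levels $l$ and $l'$, and let $u=S_xu_\La$. Then $(V(\La)\ot V(-\La'))/U(u\ot u_{-\La'})$ is a subquotient of $V(\xi)\ot E\ot V(-\xi')$. Here $\xi$ and $\xi'$ are dominant of levels $l-1$ and $l'-1$, and $E$ is an integrable module of level zero with finitely many classical weights.
\end{prop}

\begin{proof}
Suppose $l\ge2$, and choose a dominant weight $\omega$ of level one. There is $y\in W$ such that $\xi=y(\La-\omega)$ is dominant. Put $\zeta=y\omega$. By (G6), $Y=U(u_\xi\ot u_\zeta)$ maps onto $V(y\La)\simeq V(\La)$.

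Since $\zeta$ has positive level, there is an infinite word satisfying the hypothesis of \eqref{eq:red} for $\zeta$. Define $w_n$ as in Proposition \ref{prop:int}. The image of $S_{w_n}u_\xi\ot S_{w_n}u_\zeta$ in $V(\La)$ is $S_{w_ny}u_\La$, which lies in $U^-u$ for large $n$ by (G7). By Proposition \ref{prop:int} (ii), our module is therefore a subquotient of
$$V(\xi)\ot\Bigl(\bigl(V(\omega)\ot V(-\La')\bigr)/U(u'\ot u_{-\La'})\Bigr)$$
for an extremal vector $u'\in V(\omega)$. For $l=1$ this holds trivially with $\xi=0$.

Maximal operators turn $u'\ot u_{-\La'}$ into a vector $u_\omega\ot S_wu_{-\La'}$. So the opposite argument reduces $\La'$ to level one. Maximal operators then make the second factor of the generator lowest again, and Lemma \ref{lem:one} applies.
\end{proof}

Let $E$ be a non-zero integrable module of level zero with finitely many classical weights, and let $r$ be the largest norm of its weights. The \emph{size} of $V(\La)\ot E\ot V(-\La')$ is the pair $(\lan c,\La+\La'\ran,r)$. Sizes are well ordered lexicographically.

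\begin{prop}\label{prop:sum}
Let $Z=V(\La)\ot V(\mu)\ot V(-\La')$ and $N_m=Uv_m$.
\begin{enumerate}
\item[(i)] $N_m$ is based, and its $\A$-form is generated by $v_m$.
\item[(ii)] $Z/N_m$ is a subquotient of a direct sum of tensor products of smaller size than $Z$.
\item[(iii)] For $r\in R^+$, we have $rv_{m'}\in N_m$ for all $m'\gg0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Y=U(u_\La\ot u_\mu)$. It is stable under $R^+$ by (G8). It is the whole tensor product if $\La$ has level zero. Note also that $|\mu-\vp_i|<|\mu|$ when $m_i>0$.

If $\La'$ has level zero, then $v_0=\mathsf E^mv_m$, and so $N_m=Y\ot V(-\La')$. The assertions follow from (G4) and Proposition \ref{prop:mu}.

Let $\La'$ have positive level. Then (i) is Proposition \ref{prop:int} (i). If $\mu=0$, then (iii) is clear, and either $N_m=Z$ or Proposition \ref{prop:level} gives (ii). If $\mu\ne0$, Proposition \ref{prop:int} (ii) gives, for large $a$,
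$$N_m\supset\bigl(Y\ot V(-\La')\bigr)\cap\bigl(V(\La)\ot U(z^{-a}u_\mu\ot u_{-\La'})\bigr).$$
The quotient of $Z$ by this intersection embeds into the direct sum of the two separate quotients. Hence (ii) follows from Proposition \ref{prop:mu} and its opposite. Finally, $rv_{m'}$ lies in the first submodule for every $m'$. It lies in the second as soon as $rz^{a-m'}\in R^-$.
\end{proof}

By (i), statement (iii) remains true over $\A$, and hence over $k$.

\section{Integrable modules}\label{sec:int}

\begin{theorem}\label{th:main}
The following hold for integrable modules over $k$.
\begin{enumerate}
\item[(i)] Every non-zero module has a non-zero submodule which embeds into an elementary module.
\item[(ii)] Two non-zero submodules of an elementary module have a non-zero intersection.
\item[(iii)] In the ungraded case, two elementary modules with isomorphic non-zero submodules have the same parameters $(\La,\mu,\p,\La')$, the weights being taken in $P_\cl$.
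\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $M\ne0$, and regard it as a module over $\cO$. We say that $M$ \emph{occurs} in a module $N$ if some non-zero submodule of $M$ is a subquotient of $N$. If $M$ occurs in $N$ and $N'\subset N$, then $M$ occurs in $N'$ or in $N/N'$. If $M$ occurs in a sum of submodules, it occurs in one of them.

By Lemma \ref{lem:univ} (i), $M$ occurs in some $Z=(V(\La)\ot V(\mu)\ot V(-\La'))_\cO$. Choose $Z$ of the smallest possible size. Then
\begin{equation}\label{eq:min}
\text{$M$ occurs in no $V(\xi)_\cO\ot E\ot V(-\xi')_\cO$ of smaller size.}
\end{equation}
Indeed, the weight vectors of largest norm in $E$ are extremal. By Lemma \ref{lem:univ} (ii), $E$ has a finite filtration whose layers are sums of quotients of modules $V(\nu)_\cO$, with $\nu$ a weight of $E$. So \eqref{eq:min} follows from the choice of $Z$.

Let $\p$ be maximal among the ideals $\mathfrak a\subset R_\cO$ such that $M$ occurs in $Z/\mathfrak aZ$. If $ab\in\p$, then $Z/\p Z$ is an extension of $Z/(\p,a)Z$ by a quotient of $Z/(\p,b)Z$. Hence $\p$ is prime. In the graded case, multiplication by an element of $R_\cO$ shifts the weights by a multiple of $\delta$; throughout this argument we allow such shifts, which can be absorbed into $\La$.

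Put $Z_\p=Z(\La,\mu,\p,\La')$. The kernel of $Z/\p Z\to Z_\p$ has smaller size. So a non-zero submodule of $M$ has the form $M_1/M_2$ with $M_2\subset M_1\subset Z_\p$.

Suppose $M_2\ne0$. By Proposition \ref{prop:pure}, $M_2$ contains $fv_m$ with $f\notin\p$. Let $N\subset Z$ be the submodule generated by $v_m$ over $\cO$, and let $\bar N$ be its image in $Z_\p$. Then $M$ occurs in $Z_\p/f\bar N$. It does not occur in $Z_\p/fZ_\p$, by the maximality of $\p$. So it occurs in $fZ_\p/f\bar N$, and therefore in $Z/N$. By Proposition \ref{prop:sum} (i), $Z/N$ is free over $\cO$, so it embeds into its extension to the fraction field $k(\qs)$. Now Proposition \ref{prop:sum} (ii) contradicts \eqref{eq:min}.

Hence $M_2=0$, and a non-zero submodule of $M$ embeds into $Z_\p$. This submodule is killed by $\qs-\epsilon$, while $Z_\p$ is torsion-free over $R_\cO/\p$. So $\qs-\epsilon\in\p$, and $Z_\p$ is an elementary module over $k$.

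\smallskip
(ii) By Proposition \ref{prop:pure}, the two submodules contain $fv_m$ and $f'v_m$ for some $m$. Choose $a$ such that $z^af$ and $z^af'$ lie in $R_k^+$. By Proposition \ref{prop:sum} (iii), both submodules contain the non-zero vector $z^aff'v_{m'}$ for large $m'$.

\smallskip
(iii) Let $\psi$ be an isomorphism between the two submodules, and mark the data of the second module with a tilde. Maximal operators commute with $\psi$. Start from a non-zero weight vector $y$. We can first make $y$ pure, and then make $\psi(y)$ pure as well. Carrying out the last three steps of the proof of Proposition \ref{prop:pure} on both vectors at once, we get
$$y=fv_m,\qquad\psi(y)=\tilde f\,\tilde v_m .$$

Apply $\mathsf F$ to $y$. Just before the letter $j$ is applied, the first two factors are killed by $e_j$, so the vector has $e_j$-order $\lan h_j,\La'\ran$. Every letter occurs in $\mathsf F$. Hence $\La'=\tilde\La'$. In the same way, the $f_j$-orders met on applying $\mathsf E$ to
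$$\mathsf E^my=u_\La\ot fu_\mu\ot S_{\tau^{-m}}u_{-\La'}$$
give $\La=\tilde\La$. Comparing weights then gives $\mu=\tilde\mu$.

Let $r\in R_k^+$. By Proposition \ref{prop:sum} (iii), we have $rv_{m'}=Xv_m$ in $(V(\La)\ot V(\mu)\ot V(-\La'))_k$, for some $m'$ and some element $X$ of the algebra. Then $Xy=0$ exactly when $r\in\p$, and $X\psi(y)=0$ exactly when $r\in\tilde\p$. Since $R_k=R_k^+[z^{-1}]$, we get $\p=\tilde\p$.
\end{proof}

The integrable modules form a Grothendieck category, so injective hulls exist in it.

\begin{corollary}\label{cor:inj}
Every integrable $U'_q(\g)$-module is an essential extension of a direct sum of submodules of elementary modules. It also has a well ordered filtration whose layers are submodules of elementary modules. Taking the injective hull of $Z(\La,\mu,\p,\La')$ gives a bijection from the set of quadruples to the set of isomorphism classes of indecomposable injective integrable modules.
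\end{corollary}

\begin{proof}
The first two assertions follow from Theorem \ref{th:main} (i), by Zorn's lemma and by transfinite induction. By (ii), the hull of an elementary module is indecomposable. An indecomposable injective object is the hull of each of its non-zero submodules. So the map is surjective by (i) and injective by (iii).
\end{proof}

In the graded case, we call $E(\mu,\p)$ a \emph{loop module} if $\mu\ne0$ and $\p$ is maximal among the proper homogeneous ideals.

\begin{theorem}\label{th:irr}
\begin{enumerate}
\item[(i)] The irreducible integrable $U'_q(\g)$-modules are exactly the modules $V(\La)\ot E$ and $E\ot V(-\La)$, where $\La$ is dominant and $E$ is finite-dimensional and irreducible. The module determines $\La\in P_\cl$ and the isomorphism class of $E$.
\item[(ii)] The irreducible integrable $U_q(\g)$-modules are exactly the following modules and their opposites: the modules $V(\La)$, and the modules $V(\La)\ot E$ where $E$ is a loop module such that
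$$E=\sum_{i\in I}f_i^{\lan h_i,\La\ran+1}E.$$
\end{enumerate}
\end{theorem}

\begin{proof}
An irreducible module $M$ embeds into an elementary module $Z=V(\La)\ot E\ot V(-\La')$ with $E=E(\mu,\p)$. By Theorem \ref{th:main} (ii), it lies in every non-zero submodule of $Z$.

Suppose that both $\La$ and $\La'$ have positive level. The $R$-matrix (\cite[\S32.1]{L}) gives an isomorphism $V(\La)\ot V(\mu)\to V(\mu)\ot V(\La)$ which sends $u_\La\ot v$ to $q^{-(\La,\wt v-\mu)}v\ot u_\La$. These vectors generate the two $\A$-forms. So the isomorphism specializes to $k$, and it induces $V(\La)\ot E\simeq E'\ot V(\La)$ for a quotient $E'$ of $V(\mu)_k$. Thus $Z$ has the non-zero submodules
$$E'\ot U(S_xu_\La\ot u_{-\La'})\qquad(x\in W).$$
Each component of $B(\La)\ot B(-\La')$ contains an element $\pi\ot u_{-\La'}$. Choose $x$ such that $x\La$ is $J(\La')$-dominant and $\hgt(x\La)<\hgt(\wt\pi)$. By the opposite of (G5), this component is not in the crystal of the based module $U(S_xu_\La\ot u_{-\La'})$. Hence the submodules above have zero intersection, a contradiction.

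By symmetry we may now assume $Z=V(\La)\ot E$. Let $Y$ be the submodule generated by $u_\La\ot u_\mu$. By Proposition \ref{prop:pure}, every non-zero submodule contains $fY$ for some $f\notin\p$. By Corollary \ref{cor:span}, $R_kY=Z$.

For $g\notin\p$, the submodule $gM$ is irreducible, so $gM=M$. If $fY\subset M$, it follows that $u_\La\ot fu_\mu\in gfZ$. Hence $g$ is invertible modulo $\p$. So $\p$ is maximal, or maximal homogeneous in the graded case, and $M=R_kfY=Z$.

Conversely, let $\p$ be such an ideal. Then $Z$ is irreducible if and only if $Y=Z$. In particular $E$ is irreducible. It remains to decide when $Y=Z$.

(i) Here $R_k/\p$ is a finite extension of $k$, so $E$ is finite-dimensional. The image of $R_k^+$ in $R_k/\p$ is a subfield containing $z$, so it is the whole field. Hence $Y=R_kY=Z$. Applying the preceding argument to a finite-dimensional $M$ shows that every finite-dimensional irreducible module is some $E(\mu,\p)$. Uniqueness follows from Theorem \ref{th:main} (iii).

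(ii) If $\mu=0$, then $Z=V(\La)$. Let $\mu\ne0$. By the presentation of $V(\La)$ over $U^-$, the map $v\mapsto u_\La\ot v$ induces an isomorphism
$$C:=E\Big/\sum_if_i^{\lan h_i,\La\ran+1}E\ \xrightarrow{\ \sim\ }\ Z\Big/\sum_if_iZ .$$
The image of $Y=U^-(u_\La\ot U^+u_\mu)$ in $C$ has weights of height bounded below, while $z$ acts invertibly on $C$. So $C\ne0$ implies $Y\ne Z$.

On the other hand, $E$ is finitely generated over $k[z^{\pm1}]$. By Corollary \ref{cor:span}, $U^+u_\mu$ therefore contains all weight vectors of $E$ of large height. So the heights of the weights of $Z/Y$ are bounded above. If $Z/Y\ne0$, a vector of maximal height does not lie in $\sum_if_i(Z/Y)$, and hence $C\ne0$.
\end{proof}

The irreducibility of the modules in (i) was known in the untwisted case (\cite{CP1,CG2}). For untwisted affine Lie algebras, a criterion for the irreducibility of the tensor products in (ii) is given in \cite{GZ}, after \cite{CP1,Ad}.

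\begin{corollary}
Every irreducible integrable $U'_q(\g)$-module of level zero is finite-dimensional. If $\La$ and $\La'$ have positive level, then $V(\La)\ot V(-\La')$ has no irreducible submodule. If both have level one, every proper quotient of it has finitely many classical weights.
\end{corollary}

\begin{proof}
The first two assertions are contained in Theorem \ref{th:irr} and its proof. The last follows from Proposition \ref{prop:pure}, Proposition \ref{prop:sum} (i) and Lemma \ref{lem:one}.
\end{proof}

\end{document}
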